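\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\mbf}{\mathbf}
\newcommand{\op}{\operatorname}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}
\newcommand{\dj}{\partial^{\vee}}
\newcommand{\dm}{\partial^{\wedge}}
\newcommand{\lk}{\mathrel{\triangleleft}}
\newcommand{\Sep}{\op{Sep}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\nleq}{\nleqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}


\begin{document}

\title[The universal theory of free lattices]{Decidability of the universal
theory of free lattices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the universal (existential) theory of infinite free
lattices is decidable, a theorem stated by Nation and Paolini. It rests on a
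description, by two finite closure conditions, of the finite partial lattices
that embed into a free lattice. The proof needs only Whitman's basic results,
and it yields an exponential time algorithm. Finally, we show that the reduction
to finite bounded lattices used in the earlier argument is false as stated, so
the present proof also closes a gap.
\end{abstract}

\maketitle

\section{Introduction}

Among the first things one asks about a free algebra is which systems of
equations and inequations can be solved in it. For lattices the question was
raised by Nation and Paolini in \cite{NP1}, the first of three papers on the
model theory of free lattices. The second \cite{NP2} states that the universal
theory is decidable, and the third \cite{NP3} shows that the full first-order
theory is not. The algorithmic background is much older: Skolem \cite{Sk} decided
the universal Horn theory of lattices in 1920, and Whitman \cite{W1} described
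the order of a free lattice in 1941.

The argument of \cite{NP2}, the only earlier one known to us, has two stages:
\begin{itemize}
\item solvability in a free lattice is reduced to solvability in a finite
bounded lattice, by way of finitely presented lattices, Day's doubling
construction \cite{Day} and Kostinsky's theorem on projective lattices
\cite{Kos};
\item solvability in a finite bounded lattice is tested by successively refining
a congruence of a finite partial lattice.
\end{itemize}
We use none of this machinery, and we now outline what replaces it. The values of
the subterms of an existential sentence form a finite partial lattice $\mbf S$,
so the task is to decide whether a given $\mbf S$ embeds into a free lattice. We
trap the desired embedding between a map $\beta$ that preserves joins and a
larger map $\alpha$ that preserves meets. A single operation, which raises
$\beta$ on an up-set or dually lowers $\alpha$ on a down-set, moves the two maps
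toward each other. It is used first to secure $\beta(s)\nleq\alpha(t)$ whenever
$s\nleq t$, and then to make $\beta$ and $\alpha$ equal. Each of these two rounds
is directed by a finite condition on $\mbf S$; when the conditions hold we call
$\mbf S$ \emph{separated} and \emph{linked}, respectively
(Definitions~\ref{def:sep} and~\ref{def:link}). An induction on terms shows that
both are necessary. This gives:

\begin{thm}\label{thm:criterion}
A finite partial lattice embeds into a free lattice if and only if it is
separated and linked.
\end{thm}

The main theorem follows at once, together with a time bound.

\begin{thm}\label{thm:main}
The free lattices $\mbf F_\kappa$, for $\kappa\geq 3$, have one and the same
universal theory, and it is decidable. A sentence of length $n$ can be decided in
time $2^{O(n^2)}$.
\end{thm}

Several ingredients have classical models. Trading a word problem for an
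embedding problem about finite partial algebras goes back at least to Evans
\cite{Ev}, and partial lattices are also the starting point of \cite{NP2}. The
maps $\beta,\alpha$ and the elements $j_k,m_k$ of Lemma~\ref{lm:separate} are
adapted from the computation of least and greatest preimages due to J\'onsson and
McKenzie; see \cite{McK,JN} and \cite[Chapter~II]{FJN}. Definition~\ref{def:sep}
is a two-sided relative of J\'onsson's hierarchy $D_k(\mbf L)$, phrased with
disjoint pairs like those of Urquhart \cite{Ur}. Finding a homomorphism between
$\beta$ and $\alpha$ is the pattern of the projectivity proofs in
\cite{McK,Kos,FN}. To our knowledge, Theorem~\ref{thm:criterion} and the use of
the linking condition to close the gap between the two maps are new.

The linking condition has no full counterpart in \cite{NP2}, where only Whitman's
condition is imposed on $\mbf S$. This is not enough: the first stage of that
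argument, \cite[Theorem~3.1]{NP2}, fails in the following way.

\begin{thm}\label{thm:counter}
There is a presentation, consistent and standardized in the sense of \cite{NP2},
that has a solution in a finite distributive lattice but in no free lattice.
\end{thm}

We have not tried to optimize the algorithm, and we leave open:

\begin{prob}
Is the existential theory of infinite free lattices in $\mathrm{NP}$?
\end{prob}

The paper is arranged as follows. Section~2 defines the two conditions and proves
the basic lemma. Section~3 proves Theorems~\ref{thm:criterion}
and~\ref{thm:main}, and ends with examples. Section~4 proves
Theorem~\ref{thm:counter} and is not needed for the other results.

\subsection{Notation}
The free lattice on a set $X$ is $\mbf F(X)$, or $\mbf F_\kappa$ if $|X|=\kappa$.
Terms are built from variables by the binary operations $\join$ and $\meet$, and
a term over $X$ also denotes its value in $\mbf F(X)$. In an ordered set $S$ we
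put ${\uparrow}s=\{r\in S: r\geq s\}$ and ${\downarrow}s=\{r\in S:r\leq s\}$. An
\emph{up-set} is a subset that contains ${\uparrow}s$ whenever it contains $s$,
and \emph{down-sets} are dual. Maps into a lattice are ordered pointwise.

\section{The strategy for deciding embeddability}

In this section we state what we use about free lattices, define the two
conditions on a partial lattice, and introduce the operation from which
embeddings will be built.

\subsection{Whitman's results}
The following is the only outside input to Sections~2 and~3.

\begin{fact}[{Whitman \cite{W1,W2}; see \cite[Chapter~I]{FJN}}]\label{fact}
Let $X$ be a nonempty set.
\begin{enumerate}[(1)]
\item Distinct generators of $\mbf F(X)$ are incomparable. Each generator $x$ is
join prime, i.e., $x\leq v_1\join\dots\join v_q$ implies $x\leq v_j$ for some
$j$. Dually, it is meet prime.
\item $\mbf F(X)$ satisfies \emph{(W)}: if
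$w=w_1\meet\dots\meet w_p\leq v_1\join\dots\join v_q=v$, then $w_i\leq v$ for some
$i$ or $w\leq v_j$ for some $j$.
\item $\mbf F_{\aleph_0}$ embeds into $\mbf F_3$.
\end{enumerate}
\end{fact}

\subsection{Separated and linked partial lattices}
A \emph{partial lattice} $\mbf S$ is a nonempty ordered set $S$ with partial
binary operations $\join$ and $\meet$ which, where defined, give least upper
bounds and greatest lower bounds. An \emph{embedding} of $\mbf S$ into a lattice
is a map $h$ that preserves the defined joins and meets and satisfies
$s\leq t\iff h(s)\leq h(t)$. From now on $\mbf S$ is a finite partial lattice.

For an up-set $U$ and a down-set $D$ of $\mbf S$, put
\begin{align*}
\dj U&=\{t\in U: t=c\join d \text{ in }\mbf S\text{ for some } c,d\notin U\},\\
\dm D&=\{t\in D: t=c\meet d \text{ in }\mbf S\text{ for some } c,d\notin D\}.
\end{align*}

\begin{defn}\label{def:sep}
Consider pairs $(U,D)$, where $U$ is a nonempty up-set, $D$ is a nonempty
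down-set, and $U\cap D=\varnothing$. Let $\Sep$ be the least set of such pairs
that contains $(U,D)$ whenever both of the following hold:
\begin{enumerate}
\item[(S1)] each $t\in\dj U$ lies in some $U'$ with $(U',D)\in\Sep$;
\item[(S2)] each $t\in\dm D$ lies in some $D'$ with $(U,D')\in\Sep$.
\end{enumerate}
We call $\mbf S$ \emph{separated} if, whenever $s\nleq t$, there is
$(U,D)\in\Sep$ with $s\in U$ and $t\in D$.
\end{defn}

\begin{defn}\label{def:link}
Let $\lk$ be the least binary relation on $S$ such that $s\lk t$ whenever one of
the following holds:
\begin{enumerate}
\item[(L1)] there is an up-set $U$ with $t\in U\subseteq{\uparrow}s$ such that
$s\lk t'$ for all $t'\in\dj U$;
\item[(L2)] there is a down-set $D$ with $s\in D\subseteq{\downarrow}t$ such that
$s'\lk t$ for all $s'\in\dm D$.
\end{enumerate}
We call $\mbf S$ \emph{linked} if $s\lk t$ whenever $s\leq t$.
\end{defn}

Both definitions are self-dual. Each of $\Sep$ and $\lk$ is computed by starting
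from the empty list and appending, for as long as possible, a new pair that is
justified by the pairs already listed. (The process can start because $\dj U$ and
$\dm D$ may be empty.) We fix these two lists, so that \emph{every pair is
justified by earlier pairs}. There are at most $4^{|S|}$ candidates for either
list, so both conditions can be tested in time $2^{O(|S|)}$.

\subsection{The basic lemma}

\begin{defn}
A \emph{bracket} in a lattice $\mbf L$ is a pair $(\beta,\alpha)$ of
order-preserving maps $S\to L$ such that $\beta\leq\alpha$, the map $\beta$
preserves the defined joins, and $\alpha$ preserves the defined meets. A bracket
$(\beta',\alpha')$ \emph{tightens} $(\beta,\alpha)$ if $\beta\leq\beta'$ and
$\alpha'\leq\alpha$.
\end{defn}

\begin{lm}[Raising]\label{lm:raise}
Let $(\beta,\alpha)$ be a bracket in $\mbf L$, let $U$ be an up-set, and let
$e\in L$ satisfy
\[
e\leq\alpha(s)\ \text{ for all } s\in U,\qquad
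e\leq\beta(t)\ \text{ for all } t\in\dj U.
\]
Put $\beta'(s)=\beta(s)\join e$ for $s\in U$, and $\beta'(s)=\beta(s)$ otherwise.
Then $(\beta',\alpha)$ is a bracket that tightens $(\beta,\alpha)$.
\end{lm}

\begin{proof}
The map $\beta'$ preserves order because $U$ is an up-set, and
$\beta\leq\beta'\leq\alpha$ by the first hypothesis. Let $t=c\join d$ in
$\mbf S$. If $c$ or $d$ lies in $U$, then so does $t$, and
$\beta'(c)\join\beta'(d)=\beta(t)\join e=\beta'(t)$. Otherwise
$\beta'(c)\join\beta'(d)=\beta(t)$, and either $t\notin U$ or $t\in\dj U$. In
both cases $\beta(t)=\beta'(t)$.
\end{proof}

We call this \emph{raising $\beta$ by $e$ on $U$}. Dually, we may \emph{lower
$\alpha$ by $e$ on a down-set $D$}, provided that $e\geq\beta(s)$ for $s\in D$
and $e\geq\alpha(t)$ for $t\in\dm D$.

\section{Carrying out the strategy}

\subsection{The conditions are necessary}

\begin{lm}\label{lm:necessary}
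If\/ $\mbf S$ embeds into a free lattice, then $\mbf S$ is linked and separated.
\end{lm}

\begin{proof}
Identify $S$ with its image in $\mbf F(X)$. For a term $w$ over $X$, put
\[ U_w=\{s\in S: w\leq s\},\qquad D_w=\{s\in S: s\leq w\}. \]
If $t\in\dj U_w$, then $w\leq t=c\join d$ with $w\nleq c$ and $w\nleq d$. So
Fact~\ref{fact}(1) and (W) give:
\begin{itemize}
\item[$(*)$] if $t\in\dj U_w$, then $w$ is not a generator, and if
$w=w_1\meet w_2$, then $w_i\leq t$ for some $i$.
\end{itemize}

\smallskip\noindent\emph{Linked.} We show by induction on the length of $w$ that
$s\lk t$ for all $s,t\in S$ with $s\leq w\leq t$. By duality we may assume that
$w$ is a generator or a meet. Certainly $t\in U_w\subseteq{\uparrow}s$. If
$t'\in\dj U_w$, then by $(*)$ we have $w=w_1\meet w_2$ and $s\leq w_i\leq t'$ for
some $i$, so $s\lk t'$ by induction. Hence $s\lk t$ by (L1). Given $s\leq t$ in
$S$, apply this to a term $w$ for $s$.

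\smallskip\noindent\emph{Separated.} We show by induction on the sum of the
lengths of $w$ and $v$ that $(U_w,D_v)\in\Sep$ whenever $w\nleq v$ and both sets
are nonempty. They are disjoint because $w\nleq v$. Let $t\in\dj U_w$. By $(*)$,
$w$ is a meet or a join of two terms $w_1,w_2$, and we claim that
\[ w_i\leq t\quad\text{and}\quad w_i\nleq v\qquad\text{for some } i. \]
For a meet, both $w_i$ satisfy the second condition, and one satisfies the first
by $(*)$. For a join, both satisfy the first, and one satisfies the second. Thus
$t\in U_{w_i}$, and $(U_{w_i},D_v)\in\Sep$ by induction. This proves (S1), and
(S2) is dual. Given $s\nleq t$ in $S$, apply this to terms $w$ for $s$ and $v$
for $t$.
\end{proof}

\subsection{The conditions are sufficient}
Let $Y=\{y_s:s\in S\}$ be a set of distinct generators.

\begin{lm}\label{lm:separate}
If\/ $\mbf S$ is separated, then there is a bracket $(\beta,\alpha)$ in
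$\mbf F(Y)$ such that $\beta(s)\nleq\alpha(t)$ whenever $s\nleq t$.
\end{lm}

\begin{proof}
Let $(U_1,D_1),\dots,(U_N,D_N)$ be the list of $\Sep$. We build brackets
$(\beta_k,\alpha_k)$ for $0\leq k\leq N$, each tightening the one before, with
\begin{equation}\label{eq:y}
\beta_k(s)\leq y_s\leq\alpha_k(s)\qquad\text{for all } s\in S.
\end{equation}
Let $\beta_0$ and $\alpha_0$ be the constant maps with values $\bigwedge Y$ and
$\bigvee Y$. For $k\geq1$ put
\[
j_k=\bigwedge\bigl(\{y_s:s\in U_k\}\cup\beta_{k-1}(\dj U_k)\bigr),\qquad
m_k=\bigvee\bigl(\{y_s:s\in D_k\}\cup\alpha_{k-1}(\dm D_k)\bigr).
\]
Raise $\beta_{k-1}$ by $j_k$ on $U_k$ to get $\beta_k$, and then lower
$\alpha_{k-1}$ by $m_k$ on $D_k$ to get $\alpha_k$. Since $j_k\leq y_s$ for
$s\in U_k$ and $y_s\leq m_k$ for $s\in D_k$, both steps preserve \eqref{eq:y},
and Lemma~\ref{lm:raise} and its dual apply.

\smallskip\noindent We claim that $j_k\nleq m_k$, and argue by induction on $k$.

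\smallskip\noindent Let $t\in\dj U_k$. By (S1) there is $i<k$ with $t\in U_i$ and
$D_i=D_k$. Then $j_i\leq\beta_i(t)\leq\beta_{k-1}(t)$. Also $m_k\leq m_i$,
because $D_k=D_i$ and $\alpha_{k-1}\leq\alpha_{i-1}$. As $j_i\nleq m_i$, we
obtain the first of the following statements, and the second is its dual:
\begin{equation}\label{eq:boundary}
\beta_{k-1}(t)\nleq m_k\ \text{ for } t\in\dj U_k,\qquad
j_k\nleq\alpha_{k-1}(t)\ \text{ for } t\in\dm D_k.
\end{equation}
Next let $s\in U_k$ and suppose that $y_s\leq m_k$. As $y_s$ is join prime,
either $y_s\leq y_r$ for some $r\in D_k$, or $j_k\leq y_s\leq\alpha_{k-1}(t)$ for
some $t\in\dm D_k$. The former contradicts $U_k\cap D_k=\varnothing$, and the
latter contradicts \eqref{eq:boundary}. So $y_s\nleq m_k$ for $s\in U_k$, and
dually $j_k\nleq y_s$ for $s\in D_k$. Thus no meetand in the definition of $j_k$
lies below $m_k$, and no joinand in the definition of $m_k$ lies above $j_k$. The
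claim follows by (W).

\smallskip\noindent Finally, if $s\nleq t$, choose $k$ with $s\in U_k$ and
$t\in D_k$. Then $j_k\leq\beta_N(s)$ and $\alpha_N(t)\leq m_k$, so
$\beta_N(s)\nleq\alpha_N(t)$.
\end{proof}

\begin{lm}\label{lm:close}
If\/ $\mbf S$ is linked, then every bracket can be tightened to one of the form
$(h,h)$.
\end{lm}

\begin{proof}
We go through the list of pairs $s\lk t$, and at each pair we tighten the current
bracket $(\beta,\alpha)$ so that $\alpha(s)\leq\beta(t)$. Such an inequality
survives all later tightenings.

By duality, assume that $s\lk t$ is justified by (L1) with the up-set $U$, and
put $e=\alpha(s)$. For $r\in U$ we have $s\leq r$, so $e\leq\alpha(r)$. For
$t'\in\dj U$ the pair $s\lk t'$ has already been treated, so $e\leq\beta(t')$.
Hence we may raise $\beta$ by $e$ on $U$, and since $t\in U$ this achieves
$\alpha(s)\leq\beta(t)$.

The list includes $s\lk s$ for every $s\in S$, so at the end $\alpha=\beta$.
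\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
One direction is Lemma~\ref{lm:necessary}. For the other, take the bracket
$(\beta,\alpha)$ of Lemma~\ref{lm:separate} and tighten it to $(h,h)$ by
Lemma~\ref{lm:close}. Then $h$ preserves the order and the defined joins and
meets. If $s\nleq t$, then $h(s)\nleq h(t)$, since otherwise
$\beta(s)\leq h(s)\leq h(t)\leq\alpha(t)$. So $h$ embeds $\mbf S$ into
$\mbf F(Y)$.
\end{proof}

\subsection{The decision procedure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Passing to negations, it suffices to treat sentences
$\varphi=\exists x_1\dots\exists x_m\,\psi$ with $\psi$ quantifier-free. Let $n$
be the length of $\varphi$, so that the variables and the subterms of $\varphi$
number at most $n$ in all. A \emph{candidate} is a partial lattice $\mbf S$ with
at most $n$ elements, together with an assignment of $x_1,\dots,x_m$ in $S$ under
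which every subterm of $\varphi$ is defined and $\psi$ is true.

A lattice $\mbf L$ satisfies $\varphi$ if and only if some candidate embeds into
$\mbf L$. Indeed, an embedding preserves the truth value of every atomic formula
of $\psi$. Conversely, given a solution in $\mbf L$, the values of the variables
and subterms form a candidate, with the order and the partial operations induced
from $\mbf L$.

Let $\kappa\geq3$. A finite subset of any free lattice lies in a finitely
generated free sublattice, and this embeds into $\mbf F_\kappa$ by
Fact~\ref{fact}(3). So by Theorem~\ref{thm:criterion},
\[
\mbf F_\kappa\models\varphi\iff\text{some candidate is separated and linked.}
\]
The right side does not depend on $\kappa$. To decide it, run through the
$2^{O(n^2)}$ choices of an order on at most $n$ points, of domains for the two
operations, and of an assignment, and test each in time $2^{O(n)}$.
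\end{proof}

\subsection{Examples}
Here is one case in which the test succeeds and one in which separation fails.
Section~4 gives a case in which linking fails.

\smallskip
{\bf \#1.} Let $\mbf S$ be the pentagon $\{0,x,y,z,1\}$ with $0<y<x<1$, where only
$y\join z=1$ and $x\meet z=0$ are defined. Writing sets as strings, we can put
the following pairs into $\Sep$ in turn:
\[
(z1,\,0yx),\quad (yx1,\,0z),\quad (z1,\,0y),\quad (x1,\,0z),\quad (x1,\,0y).
\]
The last one separates $x\nleq y$, and the first two separate every other
non-inclusion. Next, (L2) with $D=S$ gives $s\lk1$ for all $s$. Since
$\dj({\uparrow}s)\subseteq\{1\}$, rule (L1) with $U={\uparrow}s$ then gives
$s\lk t$ for all $t\geq s$. So $\mbf S$ embeds into a free lattice.

\smallskip
{\bf \#2.} Suppose that $x\join y=x\join z=t$, $y\meet z=m$ and $x\join m=s$ in
$\mbf S$. Suppose that some $(U,D)\in\Sep$ has $t\in U$ and $s\in D$, and take
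the first such pair. Then $t\notin\dj U$ by (S1), and $x\notin U$ because
$x\leq s$. Hence $y,z\in U$. Now $m\in D$, so there is a first pair $(U,D')$ in
$\Sep$ with $m\in D'$. But $m\in\dm D'$, so (S2) requires an earlier one, which
is absurd. Thus $t\leq s$ if $\mbf S$ is separated, and we recover the join
semidistributive law for free lattices.

\section{Finite bounded lattices do not suffice}

In this section we prove Theorem~\ref{thm:counter}. Take variables $a_i$, with
indices modulo~$3$, and $t_i$, with indices modulo~$6$, and let $\Sigma$ be the
system
\begin{gather*}
t_i=t_{i-1}\meet a_i\quad(i\text{ odd}),\qquad
t_i=t_{i-1}\join a_i\quad(i\text{ even}),\\
a_i\nleq a_{i+1}\join a_{i+2},\qquad a_{i+1}\meet a_{i+2}\nleq a_i\qquad(i=1,2,3).
\end{gather*}
The equations ask for a fixed point of a unary polynomial. Polynomials without
fixed points are a known means of proving Whitman's theorem that $\mbf F_3$ is
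not complete, and ours is borrowed from that setting; see \cite[Chapter~I]{FJN}.

\begin{lm}\label{lm:nosol}
The system $\Sigma$ has no solution in a free lattice.
\end{lm}

\begin{proof}
Otherwise the $a_i$ and $t_i$, with the six displayed operations, form a partial
lattice that is linked, by Lemma~\ref{lm:necessary}. So the six pairs
$(t_i,t_{i\pm1})$ with $i$ odd all belong to $\lk$; consider the one listed first.
Shifting the indices by one and dualizing preserves $\Sigma$ and permutes these
pairs cyclically, so we may assume that it is $(t_1,t_2)$.

The equations give
\[
(a_1\meet a_2)\join(a_1\meet a_3)\leq t_1\leq t_2\leq
(a_1\join a_2)\meet(a_2\join a_3),\qquad t_5\leq a_2,\qquad a_3\leq t_6 .
\]
By the non-inclusions, none of $a_2,a_3,t_5$ lies above $t_1$, and neither $a_1$
nor $t_6$ lies below $t_2$.

If $t_1\lk t_2$ is justified by (L2) with a down-set $D$, then
$t_1=t_6\meet a_1\in\dm D$. If it is justified by (L1) with an up-set $U$, then
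either $t_1\notin U$ and $t_2=t_1\join a_2\in\dj U$, or $t_1\in U$ and
$t_6=t_5\join a_3\in\dj U$. In every case $(t_1,t_2)$ or $(t_1,t_6)$ must have
been listed earlier, a contradiction.
\end{proof}

In \cite{NP2} a \emph{presentation} consists of a finite set $R_+$ of inclusions
and a finite set $R_-$ of non-inclusions $u\nleq v$ between terms. Its associated
partial lattice is formed from the subterms, together with the auxiliary terms
$u\join v$ for $u\nleq v$ in $R_-$, and is ordered by the consequences of $R_+$.
The presentation is \emph{consistent} if it has a solution in some lattice. It is
\emph{standardized} if the meets and joins of this partial lattice satisfy (W),
and no member of $R_-$ has a join on the left or a meet on the right
\cite[Section~2.3]{NP2}.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The ideal lattice $\op{Id}(\mbf F_3)$ is complete. It also satisfies (W), since by
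Baker and Hales \cite{BH} this condition passes from any lattice to its ideal
lattice. Interpret the $a_i$ as the principal ideals of the three generators. An
order-preserving self-map of a complete lattice has a fixed point, so we can
choose the $t_i$ to obtain a solution of $\Sigma$ in $\op{Id}(\mbf F_3)$.

Let $R_-$ consist of the six non-inclusions of $\Sigma$. Let $R_+$ consist of all
inclusions, between subterms of $\Sigma$ and auxiliary terms, that are true for
this solution. The presentation is consistent, and it is standardized because its
partial lattice is ordered as in $\op{Id}(\mbf F_3)$. It implies $\Sigma$, so by
Lemma~\ref{lm:nosol} it has no solution in a free lattice.

On the other hand, the natural map from $\mbf F_3$ onto the free distributive
lattice $\mbf{FD}_3$ induces a homomorphism
$\op{Id}(\mbf F_3)\to\op{Id}(\mbf{FD}_3)\cong\mbf{FD}_3$. This preserves $R_+$,
and it sends the $a_i$ to the free generators, which satisfy $R_-$. So the
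presentation has a solution in the finite lattice $\mbf{FD}_3$.
\end{proof}

Finite distributive lattices are bounded, so this contradicts
\cite[Theorem~3.1]{NP2}, according to which a consistent standardized
presentation solvable in a finite bounded lattice is solvable in a free lattice.
The proof given there lifts a solution through an infinite sequence of doublings,
but the lattice generated by the lifted solution in the limit need not be
projective. In Lemma~\ref{lm:close}, by contrast, the linking condition ensures
that the construction ends after finitely many steps.

\end{document}
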